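\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemm}[satz]{Lemma}
\newtheorem{cor}[satz]{Corollary}
\numberwithin{equation}{section}

\newcommand{\h}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\opf}{\mathcal{F}_{00}}
\newcommand{\sbmod}{\mathrm{SBMO^d}}
\newcommand{\bmosd}{\mathrm{BMO_{so}^d}}
\newcommand{\bmol}{\mathrm{BMO_{mult}}}
\newcommand{\mat}{\mathrm{Mat}(\C,n\times n)}

\begin{document}

\title[The operator sweep]{A direct approach to the operator-valued dyadic sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{operator BMO, sweep, paraproduct, Carleson embedding}
\subjclass[2020]{Primary 42B30, 42B35; Secondary 47B35}

\begin{abstract}
We give a short, self-contained proof of the theorem of Blasco and Pott that
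the dyadic sweep on the strong BMO space of $n\times n$ matrix functions grows
exactly like $\log(n+1)$. The upper estimate comes from a telescoping sum of
resolvents and the partial fractions of $1/\cosh$, and the lower estimate from
one explicit function. Neither uses paraproducts. We also shorten the proofs
of their two theorems relating the sweep to the paraproduct. The logarithmic
Carleson embedding theorem for matrices, on which the original argument rests,
becomes a corollary.
\end{abstract}
\maketitle

\section{Introduction}

A scalar function in dyadic BMO has two closely related properties. Its
paraproduct is bounded on $L^2$, which is the Carleson embedding theorem. Its
\emph{sweep}, the square of its square function, is again in BMO, which is a
form of the John--Nirenberg lemma. For $n\times n$ matrix functions, both
properties hold only with constants that grow with $n$. For the paraproduct,
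the bound $C\log(n+1)$ is due to Katz \cite{katz} and to Nazarov, Treil and
Volberg \cite{ntv}. Nazarov, Pisier, Treil and Volberg \cite{nptv} proved that
it is sharp; see also \cite{goldberg}, \cite{mei}.

Blasco and Pott \cite{bp} linked the two properties in the operator setting.
This allowed them to transfer the dimensional estimates from the paraproduct
to the sweep, and so to answer a question from \cite{gptv}. Our aim is to prove
their theorems from first principles, by working with the sweep itself.

We write $\DD$ for the dyadic intervals of the circle $\T$, where $|\T|=1$, and
$I^\pm$ for the halves of $I\in\DD$. The Haar functions are
$h_I=|I|^{-1/2}(\chi_{I^+}-\chi_{I^-})$. A function $B$ has Haar coefficients
$B_I=\int Bh_I$ and averages $m_IB=|I|^{-1}\int_IB$. Given a separable Hilbert
space $\h$, the class $\opf$ consists of the $\LL(\h)$-valued functions that
are constant on the dyadic intervals of some generation. Scalars are identified
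with multiples of the identity operator.

The strong BMO norms are
\[
 \|B\|_{\sbmod}=\sup_{I\in\DD,\ \|x\|=1}
   \Big(\frac1{|I|}\int_I\|(B(t)-m_IB)x\|^2\,dt\Big)^{1/2}
\]
and $\|B\|_{\bmosd}=\|B\|_{\sbmod}+\|B^*\|_{\sbmod}$. The sweep of $B$ and the
paraproduct on $L^2(\T,\h)$ are
\[
 S_B=\sum_{I\in\DD}B_I^*B_I\frac{\chi_I}{|I|},\qquad
 \pi_Bf=\sum_{I\in\DD}B_I(m_If)h_I .
\]
Finally, put $\Lambda_B=\pi_B+\pi_{B^*}^*$ and $\|B\|_{\bmol}=\|\Lambda_B\|$.
For $x\in\h$ one has
\begin{equation}\label{eq:lambda}
 \Lambda_B(h_Jx)=(B-m_JB)h_Jx,\qquad \Lambda_Bx=(B-m_\T B)x .
\end{equation}
Since $\|\Lambda_Bx\|=\|\Lambda_B(h_\T x)\|$, restricting $\Lambda_B$ to
functions of mean zero, as one does for Haar multipliers, changes its norm by
a factor of at most $\sqrt2$.

We prove the following three statements. In the arXiv numbering of \cite{bp}
they are Theorems 2.4 and 3.5, the main results of Sections 2 and 3 there, and
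Theorem 3.6, to which these lead.
\begin{enumerate}
\item[(A)] $\|\pi_B\|^2\approx\|S_B\|_{\bmol}+\|B\|_{\sbmod}^2$ on $\opf$, with
absolute constants.
\item[(B)] If a positive homogeneous functional $\rho$ on $\opf$ satisfies
$\|B\|_{\bmosd}\le c_1\rho(B)$ and $\rho(S_B)\le c_2\rho(B)^2$, then
$\|\pi_B\|\le C(c_1,c_2)\rho(B)$.
\item[(C)] For $B:\T\to\mat$,
\[
 \|S_B\|_{\bmosd}\le C\log(n+1)\|B\|^2_{\bmosd}
\]
with an absolute constant $C$, and the order $\log(n+1)$ is sharp.
\end{enumerate}

Section \ref{sec:para} contains (A) and (B). The product formula behind (A) and
the quadratic inequality behind (B) are those of Blasco and Pott. For (A) we
only shorten the verification of the formula. For (B) we observe that the sweep
removes one generation from the Haar expansion. A plain induction then replaces
their argument with near-extremal functions and a priori bounds.

The main simplification concerns (C). In \cite{bp}, the upper estimate is
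reduced to the embedding theorem of \cite{katz}, \cite{ntv}, and sharpness is
deduced from (B) and the counterexample of \cite{nptv}. Mei \cite{mei} proved a
stronger lower estimate, with $\|B\|_\infty$ on the right, using that embedding
theorem and the norm of the triangular projection. We know of no earlier proof
of either half of (C) that bypasses paraproducts. The proof given here is
independent of (A) and (B), and does not need even the scalar Carleson or
John--Nirenberg theorem.

The upper estimate is proved in Section \ref{sec:upper}. The idea of using
resolvents with a free parameter, together with a crude bound depending on the
dimension, comes from the ``Bellman function with a parameter'' of \cite{nptv};
see \cite{ct} for a weighted version. In that method the resolvent is paired
with the averages of a test function, joint convexity is needed, and the
parameter is removed by function theory. For the sweep no test function is
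necessary, because the second-order term of the resolvent identity already
contains the square of a Haar coefficient of $S_B$. We then remove the parameter
by the triangle inequality, applied to one classical series.

Sharpness is proved in Section \ref{sec:lower}. We use vectors of the kind
introduced in \cite{ntv}, controlled by Hilbert's inequality as in
\cite{goldberg}. Our addition is one extra coordinate, which makes the logarithm
appear in a single column of $S_B$.

\section{Paraproducts and iterated sweeps}\label{sec:para}

Throughout the paper we use the operators
\[
 Z_I=\frac1{|I|}\sum_{J\subseteq I}B_J^*B_J,\qquad
 Y_I=\frac1{|I|}\sum_{J\subsetneq I}B_J^*B_J\qquad(I\in\DD).
\]
By Parseval's identity,
\begin{equation}\label{eq:parseval}
 \|B\|^2_{\sbmod}=\sup_{I\in\DD}\|Z_I\|,\qquad\text{so}\qquad
 0\le Y_I\le Z_I\le\|B\|^2_{\sbmod}.
\end{equation}
The first theorem is (A) with explicit constants.

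\begin{satz}\label{thm:A}
For $B\in\opf$,
\[
 \max\big\{\|S_B\|_{\bmol},\|B\|^2_{\sbmod}\big\}
 \le\|\pi_B\|^2\le\|S_B\|_{\bmol}+\|B\|^2_{\sbmod}.
\]
\end{satz}

\begin{proof}
Let $u=h_Jx$. The average $m_Iu$ is the constant value of $u$ on $I$ if
$I\subsetneq J$, and is zero otherwise. Hence
\[
 \pi_B^*\pi_Bu=\sum_{I\in\DD}B_I^*B_I(m_Iu)\frac{\chi_I}{|I|}
 =\Big(\sum_{I\subsetneq J}B_I^*B_I\frac{\chi_I}{|I|}\Big)u .
\]
On $J$, the bracket differs from $S_B$ by a constant and has average $Y_J$, so
it equals $S_B-m_JS_B+Y_J$. On constants,
$\pi_B^*\pi_Bx=S_Bx=(S_B-m_\T S_B+Z_\T)x$. By \eqref{eq:lambda} and
\eqref{eq:parseval},
\begin{equation}\label{eq:product}
 \pi_B^*\pi_B=\Lambda_{S_B}+D_B,\qquad 0\le D_B\le\|B\|^2_{\sbmod},
\end{equation}
where $D_B$ is block diagonal with blocks $Y_J$ and $Z_\T$. This gives the upper
bound.

Next, $|I|\langle Z_Ix,x\rangle\le\|\pi_B(\chi_Ix)\|^2$, so
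$\|B\|_{\sbmod}\le\|\pi_B\|$. Thus $\Lambda_{S_B}$ is a difference of two
positive operators of norm at most $\|\pi_B\|^2$, and
$\|\Lambda_{S_B}\|\le\|\pi_B\|^2$.
\end{proof}

For any $B$ with $\|B\|_{\sbmod}<\infty$, the same computation proves
\eqref{eq:product} as an identity of sesquilinear forms on dyadic step
functions, the series being summed weakly. Theorem \ref{thm:A} therefore holds
for such $B$ too, with infinite norms allowed.

The next theorem contains (B), since $\|B\|_{\sbmod}\le\|B\|_{\bmosd}$.
Homogeneity of $\rho$ is not required.

\begin{satz}\label{thm:B}
Let $c_1,c_2\ge0$, and let $\rho:\opf\to[0,\infty)$ satisfy
\[
 \|B\|_{\sbmod}\le c_1\rho(B),\qquad \rho(S_B)\le c_2\rho(B)^2\qquad(B\in\opf).
\]
Then $\|\pi_B\|\le C\rho(B)$ for all $B\in\opf$, where
$C=c_2+\sqrt{c_2^2+c_1^2}$.
\end{satz}

\begin{proof}
Let $B$ be constant on the dyadic intervals of length $2^{-k}$, and use
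induction on $k$. If $k=0$, then $\pi_B=0$. If $k\ge1$, then $B_I=0$ for
$|I|<2^{-(k-1)}$. So $S_B$ is constant on the intervals of length $2^{-(k-1)}$,
and the induction hypothesis applies to it. Since $S_B=S_B^*$, we have
$\|\Lambda_{S_B}\|\le2\|\pi_{S_B}\|$, and \eqref{eq:product} gives
\[
 \|\pi_B\|^2\le2C\rho(S_B)+c_1^2\rho(B)^2
 \le(2Cc_2+c_1^2)\rho(B)^2=C^2\rho(B)^2.\qedhere
\]
\end{proof}

\section{Resolvents and sweeps of matrix-valued functions}\label{sec:upper}

Let $B:\T\to\mat$ be integrable with $\|B\|_{\sbmod}\le1$, so that
$0\le Y_I\le Z_I\le1$. The series defining $S_B$ converges in $L^1$, since its
terms are positive and their integrals sum to $Z_\T$. Put
$X_I=\frac12(Z_{I^+}-Z_{I^-})$. Directly from the definitions,
\begin{equation}\label{eq:XY}
 Z_{I^\pm}=Y_I\pm X_I,\qquad
 (S_B)_I=\sum_{J\in\DD}B_J^*B_J\,m_Jh_I=|I|^{1/2}X_I .
\end{equation}
We therefore have to estimate $\sum_{I\subseteq K}|I|\,\|X_Ix\|^2$ for
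$K\in\DD$. Once a resolvent is inserted, this can be done with no dependence
on $n$.

\begin{lemm}\label{lem:res}
For $s>0$, $K\in\DD$ and every unit vector $x\in\C^n$,
\[
 \frac1{|K|}\sum_{I\subseteq K}|I|\,\|X_I(s+Y_I)^{-1}x\|^2\le\frac1s .
\]
\end{lemm}

\begin{proof}
Put $R_I=(s+Z_I)^{-1}$ and $Q_I=(s+Y_I)^{-1}$. Inversion reverses the order of
positive matrices, so $\frac1{1+s}\le R_I\le Q_I\le\frac1s$. By \eqref{eq:XY}
and two applications of the resolvent identity,
\[
 R_{I^\pm}=Q_I\mp Q_IX_IQ_I+Q_IX_IR_{I^\pm}X_IQ_I .
\]
The middle term disappears on averaging over the two signs, and we obtain
\[
 \frac{|I|}{1+s}\,Q_IX_I^2Q_I\le|I^+|R_{I^+}+|I^-|R_{I^-}-|I|R_I .
\]
Sum this over any finite number of consecutive generations of subintervals of
$K$, starting with $K$ itself. The right-hand side telescopes to at most
$|K|\big(\frac1s-\frac1{1+s}\big)=\frac{|K|}{s(1+s)}$. Now evaluate the
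quadratic forms at $x$.
\end{proof}

To remove the resolvent, we approximate the constant $1$ by combinations of the
functions $s/(s+y)$. The nodes and weights in the next lemma are familiar from
the interpolation formula that proves Bernstein's inequality
\cite[Chapter 11]{boas}.

\begin{lemm}\label{lem:cosh}
Let $\tau>0$. For $k\ge0$ put $\omega_k=(k+\frac12)\pi$,
$a_k=2(-1)^k/\omega_k$ and $s_k=\tau^2/\omega_k^2$. Then
\[
 \sum_{k\ge0}|a_k|\sqrt{s_k}=\tau,\qquad
 \Big|1-\sum_{k\ge0}a_k\frac{s_k}{s_k+y}\Big|\le2e^{-\tau}\quad(0\le y\le1),
\]
and the second series converges uniformly on $[0,1]$.
\end{lemm}

\begin{proof}
The first identity is $\sum_k(2k+1)^{-2}=\pi^2/8$. The second series is
alternating, with terms that decrease in modulus and are bounded by
$2/\omega_k$, so it converges uniformly. Recall the classical partial fraction
expansion
\[
 \frac1{\cosh w}=\sum_{k\ge0}(-1)^k\frac{2\omega_k}{\omega_k^2+w^2}
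 \qquad(w\ge0).
\]
At $w=0$ it reads $1=\sum_ka_k$, which settles the case $y=0$. Subtracting the
general case from this one gives
\[
 1-\frac1{\cosh w}=\sum_{k\ge0}a_k\frac{w^2}{w^2+\omega_k^2}.
\]
Take $w=\tau/\sqrt y\ge\tau$. Then $w^2/(w^2+\omega_k^2)=s_k/(s_k+y)$ and
$1/\cosh w\le2e^{-\tau}$.
\end{proof}

We can now prove the upper half of (C).

\begin{satz}\label{thm:upper}
For every $B:\T\to\mat$ with $\|B\|_{\sbmod}<\infty$,
\[
 \|S_B\|_{\bmosd}=2\|S_B\|_{\sbmod}\le(\log n+5)\,\|B\|^2_{\sbmod}.
\]
In particular, $\|S_B\|_{\bmosd}\le9\log(n+1)\|B\|^2_{\bmosd}$.
\end{satz}

\begin{proof}
The equality holds because $S_B=S_B^*$. By scaling, assume that
$\|B\|_{\sbmod}\le1$. Fix $K\in\DD$ and a unit vector $x$, and define a seminorm
on $C[0,1]$ by
\[
 p(\varphi)=\Big(\frac1{|K|}\sum_{I\subseteq K}|I|\,
       \|X_I\varphi(Y_I)x\|^2\Big)^{1/2}.
\]
By \eqref{eq:XY} and Parseval's identity, it suffices to show that
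$p(1)\le\frac12(\log n+5)$.

Lemma \ref{lem:res} yields two bounds:
\begin{equation}\label{eq:two}
 p\Big(\frac s{s+y}\Big)\le\sqrt s,\qquad
 p(\varphi)\le2\sqrt n\,\|\varphi\|_\infty .
\end{equation}
The first is the lemma itself. For the second, note that
$\|(1+Y_I)\varphi(Y_I)x\|\le2\|\varphi\|_\infty$. Hence, for an orthonormal
basis $(e_j)$ of $\C^n$,
\[
 \|X_I\varphi(Y_I)x\|^2\le4\|\varphi\|_\infty^2
     \sum_{j=1}^n\|X_I(1+Y_I)^{-1}e_j\|^2 .
\]
Now apply the lemma to each $e_j$ with $s=1$.

In particular $p$ is finite and continuous, so the triangle inequality may be
applied to the series of Lemma \ref{lem:cosh}. With \eqref{eq:two}, it gives
\[
 p(1)\le\sum_{k\ge0}|a_k|\sqrt{s_k}+2\sqrt n\cdot2e^{-\tau}
     =\tau+4\sqrt n\,e^{-\tau}.
\]
For $\tau=\log(4\sqrt n)$ this equals
$\frac12\log n+\log4+1\le\frac12(\log n+5)$.
\end{proof}

The embedding theorem of \cite{katz}, \cite{ntv} now follows.

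\begin{cor}
For every $B:\T\to\mat$ with $\|B\|_{\sbmod}<\infty$,
\[
 \|\pi_B\|\le(\log n+6)\|B\|_{\sbmod}.
\]
\end{cor}

\begin{proof}
For $B\in\opf$, apply Theorem \ref{thm:B} with $\rho=\|\cdot\|_{\sbmod}$,
$c_1=1$ and $c_2=\frac12(\log n+5)$, noting that $C\le2c_2+1$. For general $B$,
truncate the Haar expansion and use monotone convergence in
$\|\pi_Bf\|^2=\sum_I\|B_Im_If\|^2$.
\end{proof}

\section{A function with large sweep}\label{sec:lower}

It remains to prove that (C) is sharp. We use Hilbert's inequality
\cite[Chapter IX]{hlp}: the matrix $\big(\frac1{a+b+1}\big)_{a,b\ge0}$ has norm
at most $\pi$ on $\ell^2$. Indeed, it is a submatrix of the Fourier matrix of
multiplication by $i(\pi-\theta)$ on $L^2(0,2\pi)$.

\begin{satz}\label{thm:lower}
For each $n\ge1$ there is a nonconstant self-adjoint $B:\T\to\mat$ in $\opf$
with
\[
 \|S_B\|_{\bmosd}\ge\tfrac1{44}\log(n+1)\,\|B\|^2_{\bmosd}.
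\]
\end{satz}

\begin{proof}
For $n=1$, take $B=h_I$ with $|I|=\frac12$. Then $\|B\|^2_{\bmosd}=8$ and
$\|S_B\|_{\bmosd}=2$.

Let $n=N+1\ge2$, and let $e_0,\dots,e_N$ be an orthonormal basis of $\C^n$. Let
$r_j=\sum_{|I|=2^{1-j}}|I|^{1/2}h_I$ be the Rademacher functions, and put
\[
 v_k=\frac{e_0}{\sqrt N}+\sum_{j=1}^k\frac{r_j\,e_j}{k-j+1}\qquad(1\le k\le N).
\]
The function $v_k$ is constant on each $I\in\DD$ of length $2^{-k}$. For such
$I$, let $B_I$ be the positive square root of the value of $|I|\,v_kv_k^*$ on
$I$. Set all other $B_I$ equal to zero, and let $B=\sum_IB_Ih_I$. Then $B=B^*$
and
\[
 S_B=\sum_{k=1}^Nv_kv_k^* .
\]

We first bound the norm of $B$. Let $|K|=2^{-\ell}$ with $0\le\ell\le N$; for
smaller intervals $Z_K=0$. Given $x=\sum_jx_je_j$, put
$w_k=\sum_{j=1}^kr_jx_j/(k-j+1)$. Then
\[
 \langle Z_Kx,x\rangle=\sum_{k=\max(\ell,1)}^N
     m_K\Big|\frac{x_0}{\sqrt N}+w_k\Big|^2 .
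\]
On $K$ the functions $r_1,\dots,r_\ell$ are constant signs, while
$1,r_{\ell+1},r_{\ell+2},\dots$ are orthonormal for $dt/|K|$. So for $k\ge\ell$,
\[
 m_K|w_k|^2=\Big|\sum_{j=1}^\ell\frac{r_jx_j}{(k-\ell)+(\ell-j)+1}\Big|^2
   +\sum_{j=\ell+1}^k\frac{|x_j|^2}{(k-j+1)^2}.
\]
Summed over $k$, the first term contributes at most
$\pi^2\sum_{j=1}^\ell|x_j|^2$, by Hilbert's inequality. The second contributes
at most $\frac{\pi^2}6\sum_{j>\ell}|x_j|^2$. By the triangle inequality,
\[
 \langle Z_Kx,x\rangle^{1/2}
 \le|x_0|+\pi\Big(\sum_{j\ge1}|x_j|^2\Big)^{1/2}\le\sqrt{1+\pi^2}\,\|x\| .
\]
Hence $\|B\|^2_{\bmosd}\le4(1+\pi^2)<44$.

Now consider the column $S_Be_0$. With $H_j=1+\frac12+\dots+\frac1j$,
\[
 S_Be_0=\frac1{\sqrt N}\sum_{k=1}^Nv_k
       =e_0+\frac1{\sqrt N}\sum_{j=1}^NH_{n-j}\,r_je_j .
\]
Its mean is $e_0$. Since $H_j+H_{n-j}\ge H_n$, testing on the interval $\T$
gives
\[
 \|S_B\|_{\bmosd}\ge2\Big(\frac1N\sum_{j=1}^NH_j^2\Big)^{1/2}
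   \ge\frac2N\sum_{j=1}^NH_j\ge H_n\ge\log(n+1).\qedhere
\]
\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lower} together prove (C).

\end{document}
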